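\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Fin}{\mathcal{F}\mathit{in}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dex}{dex}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\newenvironment{stmt}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}
\setcounter{section}{-1}

\title{Short arches and extension graphs of classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gorelik's theorem which describes, in terms of arch diagrams, the extensions between finite-dimensional simple modules over $\fgl(m|n)$, $\osp(M|2n)$ and $\fq_m$. The proof is an induction in which a translation functor erases an arch joining two adjacent positions. It treats the three series together and involves no computation of cohomology on flag supervarieties and no diagram algebras.
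\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be one of the complex Lie superalgebras $\fgl(m|n)$, $\osp(M|2n)$, $\fq_m$. Up to the parity change $\Pi$, its finite-dimensional simple modules are the modules $L(\lambda)$ with $\lambda$ dominant. We write $\ext(\lambda;\nu)\neq0$ if $L(\lambda)$ has a non-split extension by $L(\nu)$ or by $\Pi L(\nu)$.

In~\cite{G}, M.~Gorelik described this relation by weight diagrams and applied the result to the semisimplicity of the Duflo--Serganova functor. A weight diagram is a row of symbols $>,<,\times,\circ$, in which every cross $\times$ is tied by an arch to one or two symbols $\circ$. A \emph{move} carries one or two crosses along an arch; the moves are listed in~\ref{moves}. Our aim is a short proof of the main theorem of~\cite{G}.

\medskip
{\em Theorem A. Let $\lambda\neq\nu$ be dominant weights. If $\ext(\lambda;\nu)\neq0$, then the diagram of one of these weights is obtained from the diagram of the other by a move. The converse holds for $\fgl(m|n)$, for $\osp(M|2n)$ and for half-integral weights of $\fq_m$.}

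\subsection{Remark}
As in~\cite{G}, modules that differ by $\Pi$ are not distinguished. When an arch has three legs, it matters which legs receive the crosses. Our list of moves is the one given by the constant terms of the polynomials in~\cite[3.2--3.4]{G}, so both assertions are obtained in their precise form.

\subsection{Methods}
The proof in~\cite{G} passes to principal blocks and compares $\ext$ with the multiplicities in Penkov's functors $\Gamma_\bullet$ along a chain of parabolic subalgebras. These multiplicities are taken from~\cite{PS}, \cite{MS}, \cite{GS1} and rewritten in terms of arches. Except for integral weights of $\fq_m$, the theorem can also be extracted from the descriptions of blocks by Khovanov's arc algebras in~\cite{BS}, \cite{ES}, \cite{BD}.

We work with translation functors only. Suppose that $\lambda$ has $\times\circ$ at the positions $i,i+1$. A translation functor $e_i$ erases this short arch and kills the simple modules which do not have it. Let $f_i$ be the adjoint functor. If $\ext(\lambda;\nu)\ne0$, then either $L(\nu)$ occurs in $f_ie_iL(\lambda)$, or the extension survives $e_i$ and induction applies. To decide whether $L(\nu)$ occurs in $f_ie_iL(\lambda)$, we erase a short arch of $\nu$ and use the relation $e_jf_i=f_ie_j$. This gives the first assertion of Theorem~A. The second follows from the first by a parity argument.

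We quote basic facts on dominant weights, central characters, duality, typical modules and Verma modules. For $\osp(M|2n)$ we also quote from~\cite{GS2} how simple modules are translated at the left end of the diagram (Proposition~\ref{osp} and one case of Lemma~\ref{regular}). These rules concern only functors that do not increase atypicality, and they say nothing about extensions.

Several ideas come from earlier work. Reading $\Ext^1$ off a wall-crossing functor, and comparing adjacent walls, goes back to Vogan~\cite{V1}, \cite{V2}. The relations between $e_i$ and $f_i$ were brought into the subject by Brundan~\cite{Br1}, \cite{Br2}. Erasing a short arch is the inductive step in~\cite{CD} for Brauer algebras and in~\cite{HW}, \cite{GH} for the Duflo--Serganova functor. The grading $\dex$ is the one used in~\cite{G}.

\subsection{Content of the paper}
Section~\ref{sec:ext} contains two general lemmas, and Section~\ref{sec:diag} introduces the diagrams. Translation functors are discussed in Section~\ref{sec:trans}. In Section~\ref{sec:mult} we find the composition factors of $f_ie_iL(\lambda)$, and in Section~\ref{sec:proof} we deduce Theorem~A.

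\subsection{Index of notation}
\begin{center}
\begin{tabular}{ll}
$\Fin(\fg)$, $K$, $\approx$, ``occurs'' & \ref{conv}\\
regular positions, $z$, core $w$, type $t$ & \ref{diagrams}, \ref{core}\\
reduced diagram, $N$, $u_j$, $\to$, $\sim$ & \ref{moves}\\
short arch, $\lambda/i$ & \ref{short}\\
$U$, $c$, $e_i$, $f_i$, $T$, $\Theta_i$ & \ref{functors}, \ref{theta}\\
$s$ & \ref{osp}\\
$\dex$ & \ref{dex}
\end{tabular}
\end{center}

\section{General facts about extensions}\label{sec:ext}

\subsection{Conventions}\label{conv}
Let $\Fin(\fg)$ be the category of finite-dimensional modules that are semisimple over $\fg_{\bar0}$. Any extension of $L(\lambda)$ by $L(\nu)$ with $\lambda\ne\nu$ lies in $\Fin(\fg)$. Indeed, the nilpotent part of a central element of $\fg_{\bar 0}$ commutes with $\fg$ and so defines a homomorphism $L(\lambda)\to L(\nu)$.

We compute $\Hom$ and $\Ext^1$ in $\Fin(\fg)$ and allow both parities: the second argument $E$ is replaced by $E\oplus\Pi E$. We set $\ext(\lambda;\nu):=\dim\Ext^1(L(\lambda),L(\nu))$; only its vanishing will matter. It is symmetric in $\lambda,\nu$, because $\Fin(\fg)$ has a duality which fixes the simple modules up to $\Pi$ (see~\cite{F} for $\fq_m$).

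A simple module $L$ \emph{occurs} in $E$ if $L$ or $\Pi L$ is a composition factor of $E$. Let $K$ be the Grothendieck group of $\Fin(\fg)$ modulo $\Pi$. We write $E\approx E'$ if the classes of $E$ and $E'$ in $K$ differ by a positive factor.

\subsection{}\label{adj}
\begin{stmt}{Lemma}
Let $X$ be an exact functor with an exact left adjoint $X^*$, and let $L,L'$ be simple modules with $XL\neq0$.
\begin{enumerate}
\item[(i)] If $L'$ does not occur in $X^*XL$, then $\Ext^1(L,L')$ embeds in $\Ext^1(XL,XL')$.
\item[(ii)] Assume that $\Ext^1(L'',L')=0$ for all $L''$ occurring in $X^*XL$. Then $\Ext^1(XL,XL')=0$. If, moreover, $L'$ occurs in $X^*XL$, then $XL'\neq0$.
\end{enumerate}
\end{stmt}
\begin{proof}
Put $E:=X^*XL$. One has $\Ext^p(E,L')=\Ext^p(XL,XL')$ for $p=0,1$. The counit $E\to L$ is non-zero, hence onto. In (i) its kernel has no non-zero maps to $L'$, so $\Ext^1(L,L')\to\Ext^1(E,L')$ is injective. In (ii) the functor $\Ext^1(-,L')$ vanishes on all subquotients of $E$. In particular, a surjection from a submodule of $E$ onto $L'$ extends to $E$.
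\end{proof}

\subsection{}\label{self}
\begin{stmt}{Lemma}
One has $\ext(\nu;\nu)=0$, unless $\fg=\fq_m$ and $\nu$ has a zero coordinate.
\end{stmt}
\begin{proof}
The $\nu$-weight space of a self-extension consists of highest vectors. It is semisimple over the Cartan subalgebra (for $\fq_m$ this subalgebra acts through a non-degenerate Clifford algebra). A complement to the highest weight space of the submodule generates a complement to the submodule.
\end{proof}

\section{Diagrams and moves}\label{sec:diag}

\subsection{Weight diagrams}\label{diagrams}
We use the Borel subalgebras of~\cite{GS1} for $\fgl$ and $\osp$, and the standard one for $\fq_m$, where $\rho=0$. The \emph{coordinates} of $\lambda$ are defined by $\lambda+\rho=\sum a_r\veps_r+\sum b_r\delta_r$; there are no $b_r$ for $\fq_m$.

A typical simple module has no extensions with other simple modules. For $\fgl$ and $\osp$ it is projective~\cite{Kac}, and for $\fq_m$ it is determined by its central character~\cite{S}. Its diagram has no crosses, so Theorem~A is clear in this case. Hence, after a twist by a one-dimensional module for $\fgl$, we may restrict attention to weights whose coordinates all lie in $\mathbb Z$ or all lie in $\frac12+\mathbb Z$. The latter is the case for $\osp(2m+1|2n)$ and for half-integral weights of $\fq_m$.

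For $\fgl$ put $>$ at the positions $a_r$ and $<$ at the positions $-b_r$. For $\osp$ put $>$ at $|a_r|$ and $<$ at $|b_r|$. For $\fq_m$ put $>$ at $a_r$ if $a_r>0$, and $<$ at $-a_r$ if $a_r<0$. A pair $>,<$ at one position is drawn as $\times$, and an empty position as $\circ$. We add the following conventions.
\begin{itemize}
\item The positions $\frac12,\frac32,\ldots$ are renumbered $1,2,\ldots$.
\item For $\osp(2m+1|2n)$, each coordinate $a_r=-\frac12$ of a dominant weight is paired with a coordinate $b_{r'}=\frac12$. The resulting crosses are drawn at a new position $0$. This replaces the signs used in~\cite{G}, by means of the bijection $\tau$ of~\cite[2.4]{G}.
\item For $\osp(2m|2n)$, a diagram with empty position $0$ carries a sign, that of $a_m$.
\item For $\fq_m$, each pair of zero coordinates gives a cross at $0$, and an unpaired one gives $>$ at $0$.
\end{itemize}
The \emph{regular} positions are all integers for $\fgl$, and the positive integers otherwise. In the diagram of a dominant weight each regular position holds exactly one of $>,<,\times,\circ$. A non-regular position $0$ holds some number $z\geq0$ of crosses and, for $\osp(2m|2n)$ and $\fq_m$, at most one $>$. Every such diagram with the right number of symbols comes from a unique dominant weight; see~\cite{GS1}, \cite{Br2}.

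\subsection{Cores}\label{core}
The symbols $>,<$ are the \emph{core symbols}. The \emph{core} of a weight, dominant or not, is the function $w$ whose value at $p$ is the number of $>$ minus the number of $<$ at $p$; for $\fq_m$ we set $w(0):=0$. The central character determines the core~\cite{GS1}, \cite{S}, so modules split into direct sums according to cores. The core of a dominant weight determines the number of its crosses.

We say that the \emph{type} is $t=1$ for $\osp(2m+1|2n)$. For $\osp(2m|2n)$ the type is $t=0$ if $w(0)=0$, and $t=2$ if $w(0)=1$.

\subsection{Arches and moves}\label{moves}
The \emph{reduced diagram} is obtained by deleting the regular positions which hold core symbols and closing the gaps from right to left. Arches are drawn on the reduced diagram.

Going from right to left, join each cross at a regular position to the nearest unused $\circ$ on its right by a two-legged arch. If $\fg\ne\fgl(m|n)$, let $u_1<u_2<\cdots$ be the remaining empty regular positions. The first $N$ of them are joined to $0$, where
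$$
N:=\begin{cases}
2z& \text{for } t=1,2,\\
\max(2z-1,0)&\text{for } t=0,\\
\text{the number of zero coordinates}&\text{for }\fq_m.
\end{cases}
$$
For $t=0$ these arches are the two-legged arch $(0;u_1)$ and the three-legged arches $(0;u_2,u_3),(0;u_4,u_5),\ldots$. In the other cases they are $(0;u_1,u_2),(0;u_3,u_4),\ldots$, followed for odd $N$ by an arch from the symbol $>$ to $u_N$.

A \emph{move} is one of the following operations.
\begin{itemize}
\item[(M1)] A cross goes from the left end of a two-legged arch to its right end.
\item[(M2)] For $\osp$: one cross goes from $0$ to $u_N$, or two crosses go from $0$ to the two legs of a three-legged arch which does not end at $u_N$.
\item[(M3)] For $\fq_m$: one cross goes from $0$ to some $u_j$ with $j<N$.
\end{itemize}
We write $\nu\to\lambda$ if a move turns the reduced diagram of $\nu$ into that of $\lambda$ and the two diagrams do not have opposite signs. We write $\lambda\sim\nu$ if $\lambda\to\nu$ or $\nu\to\lambda$. For weights, this notation includes the requirement that the cores coincide. Thus Theorem~A compares $\ext(\lambda;\nu)\neq0$ with $\lambda\sim\nu$.

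\subsection{}\label{short}
We say that $\lambda$ has a \emph{short arch at $i$} if its reduced diagram has $\times\circ$ at the regular positions $i,i+1$. Deleting these two positions gives a reduced diagram $\lambda/i$. If there are crosses at regular positions, the rightmost one gives a short arch.

\smallskip
\begin{stmt}{Lemma}
Let $\lambda,\nu$ have the same core, and short arches at $i$ and $j$ respectively.
\begin{enumerate}
\item[(i)] If $i=j$, then $\lambda\sim\nu$ if and only if $\lambda/i\sim\nu/i$.
\item[(ii)] If $\lambda$ has no short arch at $j$ and $\nu$ has none at $i$, then $\lambda\sim\nu$ if and only if $|i-j|=1$ and $\lambda/i=\nu/j$.
\end{enumerate}
\end{stmt}
\begin{proof}
Deleting a short arch does not affect the other arches. The move along a short arch destroys it, and every other move preserves it. This gives (i).

In (ii), if $\lambda\to\nu$, then the move is along the short arch at $i$ and creates the short arch at $j$. So it is ${\times}{\circ}{\circ}\to{\circ}{\times}{\circ}$ or ${\times}{\times}{\circ}\to{\times}{\circ}{\times}$, and in both cases $|i-j|=1$ and $\lambda/i=\nu/j$. The case $\nu\to\lambda$ is symmetric. Conversely, under these conditions the two diagrams differ only in a fragment which reads ${\times}{\circ}x$ in one and $x{\times}{\circ}$ in the other. For either value of $x$ this is one of the two moves just listed.
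\end{proof}

\section{Translation functors}\label{sec:trans}

\subsection{Notation}\label{functors}
Let $V$ be the natural module. Put $U:=V$ for $\osp$, and $U:=V\oplus V^*$ otherwise. Put $c:=2$ for $\fq_m$, and $c:=1$ otherwise.

Let $i$ be a regular position; for $\osp(2m|2n)$ and for integral weights of $\fq_m$ we also allow $i=0$. For a module $E$ with core $w$, let $e_iE$ be the component of $E\otimes U$ whose core is obtained by adding $1$ to $w(i)$ and $-1$ to $w(i+1)$. Define $f_iE$ by the opposite change. (For $\fq_m$ the value $w(0)$ stays $0$.) Thus $e_i$ shifts a symbol $>$ from $i+1$ to $i$, or a symbol $<$ from $i$ to $i+1$, and $f_i$ does the reverse. For $t=1$ let $TE$ be the component of $E\otimes U$ with core $w$.

These functors are exact and are defined on the category $\mathcal O$ as well. Since $U$ is self-dual, $e_i^*:=f_i$ and $f_i^*:=e_i$ are their adjoints on both sides. All identities between functors below are identities of operators on $K$.

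\subsection{}\label{rel}
\begin{stmt}{Lemma}
One has $e_jf_i=f_ie_j$ for $i\neq j$. Functors whose indices differ by at least $2$ commute, and $T$ commutes with $e_i,f_i$ for $i\geq2$. Unless $i=0$ and $\fg=\osp(2m|2n)$, on modules with core $w$ one has
$$e_if_i-f_ie_i=c^2\bigl(w(i)-w(i+1)\bigr).$$
\end{stmt}
\begin{proof}
Let $R$ be the Weyl denominator, so that for a Verma module $R\ch M(\kappa)$ is a positive multiple of $e^{\kappa+\rho}$. If $E$ has core $w$, then $R\ch E$ is a series in the monomials $e^{\kappa+\rho}$ with $\kappa$ of core $w$, and it determines the class of $E$. Multiply this series by $\ch U$. We see that $e_i$ and $f_i$ send a monomial to $c$ times the sum of the monomials of the prescribed core obtained by changing one coordinate by $\pm1$. Likewise, $T-1$ sends it to the sum of the monomials obtained by changing the sign of one coordinate $\pm\frac12$. Each operator is thus a sum, over the coordinates, of operators involving a single coordinate. So commutators can be computed for one coordinate, where the relations are immediate.
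\end{proof}

\subsection{}\label{regular}
The next two lemmas are known; see~\cite{Br1}, \cite{Br2}, \cite{GS2}, \cite{BD}. We recall direct arguments, partly following Brundan.

\smallskip
\begin{stmt}{Lemma}
Let $i$ be regular and $X\in\{e_i,f_i\}$.
\begin{enumerate}
\item[(i)] Suppose that exactly one of the positions $i,i+1$ of $\lambda$ holds a core symbol, and that $X$ shifts it to the other one. Then $XL(\lambda)\approx L(\lambda')$, where $\lambda'$ is obtained by swapping the two positions. In particular, the reduced diagram does not change.
\item[(ii)] Suppose that neither position holds a core symbol. If they read $\times\circ$, then $XL(\lambda)\approx L(\lambda')$, where $\times\circ$ is replaced by ${>}{<}$ for $e_i$ and by ${<}{>}$ for $f_i$. Otherwise $XL(\lambda)=0$.
\end{enumerate}
\end{stmt}
\begin{proof}
Dominant weights satisfy $|w(p)|\leq1$ for regular $p$, so $X$ kills the modules in its target. By Lemma~\ref{rel}, $XX^*$ acts on their classes by a positive scalar. Suppose that $XL(\lambda)$ has a simple submodule $L(\mu)$. By adjunction $L(\lambda)$ is a quotient of $X^*L(\mu)$. Hence $XL(\lambda)$ is a quotient of $XX^*L(\mu)$, and $XL(\lambda)\approx L(\mu)$. Moreover, $L(\lambda)$ is a quotient of $M(\mu)\otimes U$, which has a Verma flag, so $\lambda-\mu$ is a weight of $U$. Therefore the two diagrams differ by a shift of one $>$ or $<$ between $i$ and $i+1$, a cross being counted as both symbols. (For $t=1$ the number $z$ is unchanged, since dominant weights have no coordinate $-\frac32$.)

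In (i) this forces $\mu=\lambda'$. Here $XL(\lambda)\neq0$, because $X^*X$ is a positive scalar too.

In (ii) it shows that the only weights which can lead to a given $\mu$ are $\lambda_-$, reading $\times\circ$, and $\lambda_+$, reading $\circ\times$. We have to see that $XL(\lambda_-)\ne0$ and $XL(\lambda_+)=0$. For $t=1$, $i=1$ we quote this from~\cite[Section~8]{GS2}; see also~\cite[Section~7]{GH}. In all other cases $e^{\lambda_\pm+\rho}$ are the only monomials whose images involve $e^{\mu+\rho}$, and $\ch XM(\lambda_\pm)=c\ch M(\mu)$. Since $\lambda_+>\lambda_-$, the coefficient of $e^{\mu+\rho}$ shows that $L(\mu)$ occurs $c$ times in $XL(\lambda_-)$. The difference $\lambda_+-\lambda_-$ is an odd root for which $\lambda_+$ is atypical. As is well known, this implies that $L(\lambda_-)$ occurs in $M(\lambda_+)$; see~\cite[Chapters~9, 10]{Mu} and, for $\fq_m$, \cite{PS}, \cite{G2}. So $L(\lambda_-)$ accounts for all $c$ copies of $L(\mu)$ in $XM(\lambda_+)$, and $XL(\lambda_+)=0$.
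\end{proof}

\subsection{}\label{queer}
\begin{stmt}{Lemma}
Let $\lambda$ be an integral weight of $\fq_m$ without a core symbol at $1$, and let $X\in\{e_0,f_0\}$. If $N>0$ and the position $1$ is empty, then $XL(\lambda)\approx L(\lambda')$, where one zero coordinate is replaced by $-1$ for $e_0$ and by $1$ for $f_0$. Otherwise $XL(\lambda)=0$.
\end{stmt}
\begin{proof}
Passing to dual modules exchanges $e_0$ and $f_0$, so take $X=f_0$. As above, either $XL(\lambda)=0$, or $XL(\lambda)\approx L(\mu)$ with $\mu=\lambda+\veps_r$, and then $L(\lambda)$ is a quotient of $L(\mu)\otimes V^*$. The coordinates of $\mu$ lying in $\{0,\pm1\}$ form a string $(1,0,\ldots,0)$, say of length $d$. The corresponding string of $\lambda$ is $(0,\ldots,0)$ or $(1,0,\ldots,0,-1)$.

In the first case $e^\lambda$ is the lowest monomial whose image involves $e^\mu$, so $XL(\lambda)\neq0$. It remains to exclude the second case. Let $\fp$ be the parabolic subalgebra with Levi part $\fl=\fq_d\times\fq_1^{m-d}$, where $\fq_d$ corresponds to the string, and let $V_d$ be the natural $\fq_d$-module. The module $L(\mu)\otimes V^*$ is a quotient of $\Ind_\fp^\fg(L_\fl(\mu)\otimes V^*)$. Filtering $V^*$ by $\fp$-submodules, we obtain from Frobenius reciprocity a non-zero map $L_\fl(\mu)\otimes V_d^*\to L_\fl(\lambda)$. Hence $V_d\otimes V_d^*\cong\fq_d\oplus\Pi\fq_d$ has a non-trivial simple quotient as a $\fq_d$-module. This is impossible, since the only maximal ideal of $\fq_d$ is $\mathfrak{sq}_d$, of codimension one.
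\end{proof}

\subsection{}\label{osp}
Let $t=1,2$, and consider diagrams without a core symbol at $1$. Define an involution $s$ on them as follows. If there is a cross at $1$, transfer it to $0$. If the position $1$ is empty and $z>0$, transfer a cross from $0$ to $1$. In the remaining case do nothing.

The following rules are due to Gruson and Serganova~\cite[Sections~5--8]{GS2}; see also~\cite[Section~7]{GH}. The isomorphisms hold up to $\Pi$.

\smallskip
\begin{stmt}{Proposition}
Let $\fg=\osp(M|2n)$, and let $\lambda$ have no core symbol at $1$.
\begin{enumerate}
\item[(i)] If $t=1$, then $TL(\lambda)\cong L(s\lambda)$.
\item[(ii)] Let $t=0$. If $z>0$ and the position $1$ is empty, then $e_0L(\lambda)\cong L(\lambda')$, where one cross at $0$ is replaced by $>$ at $0$ and $<$ at $1$. Otherwise $e_0L(\lambda)=0$.
\item[(iii)] For $\mu$ of type $0$ with $>$ at $1$, let $\mu^\circ$ be obtained by shifting this symbol to $0$ and dropping the sign. Then $e_0L(\mu)$ is the sum of the modules $L(\eta)$ with $\eta$ in the set $\{\mu^\circ,s\mu^\circ\}$. If $\lambda$ is of type $2$, then $f_0L(\lambda)$ is the sum of the $L(\mu)$ with $\lambda\in\{\mu^\circ,s\mu^\circ\}$.
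\end{enumerate}
\end{stmt}

\smallskip
Consequently the operator $L(\lambda)\mapsto L(s\lambda)$, which we also denote by $s$, equals $T$ for $t=1$ and $e_0f_0-1$ for $t=2$. By Lemma~\ref{rel} it commutes with $e_i,f_i$ for $i\geq2$.

\subsection{}\label{zero}
\begin{stmt}{Lemma}
Let $t=1,2$, and let $\mu$ read ${>}{<}$ at the positions $1,2$. Then $e_1sf_1L(\mu)=0$.
\end{stmt}
\begin{proof}
The operator $e_1sf_1$ sends simple modules to non-negative combinations of simple modules. So it suffices to show that it kills some module in which $L(\mu)$ occurs. Take the component $E$ of $\Ind_{\fg_{\bar0}}^\fg L(\mu)$ with the core of $\mu$. The induced module has character $\ch L(\mu)\prod_{\alpha\text{ odd}}(1+e^\alpha)$, so $R\ch E$ is a finite sum, anti-invariant under the Weyl group $W$. It is therefore a combination of sums $A=\sum_{\sigma\in W}\sgn(\sigma)e^{\sigma(\kappa+\rho)}$ with $\kappa+\rho$ strictly dominant.

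Such a $\kappa$ has $z=0$ and reads ${>}{<}$ at $1,2$. Let $A_{\times\circ}$ and $A_{\circ\times}$ be the sums obtained by changing this fragment as indicated. The action on monomials gives
$$f_1A=A_{\times\circ}+A_{\circ\times},\qquad e_1A_{\times\circ}=e_1A_{\circ\times}=A.$$
For $t=1$ each coordinate $\frac12$ contributes $-1$ to $T-1$. For $t=2$ one has $e_0f_0A_{\circ\times}=2A_{\circ\times}$, as the zero coordinate goes to $\pm1$ and back, while $f_0A_{\times\circ}=0$, as all resulting weights lie on walls. In both cases $sA_{\circ\times}=A_{\circ\times}$ and $sA_{\times\circ}=-A_{\times\circ}$. Hence $e_1sf_1A=0$.
\end{proof}

\subsection{}\label{theta}
If the regular positions $i,i+1$ hold no core symbols, set $\Theta_i:=f_ie_i$. By Lemma~\ref{rel}, $\Theta_i=e_if_i$ on $K$.

\smallskip
\begin{stmt}{Lemma}
The core symbols at regular positions can be taken arbitrarily far to the right by a composition $Y$ of functors from~\ref{regular}(i) such that $Y\Theta_i=\Theta_{i'}Y$. Here $i',i'+1$ are the new locations of the positions $i,i+1$.
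\end{stmt}
\begin{proof}
Shift the symbols one at a time, starting from the rightmost. A shift that does not involve $i,i+1$ commutes with $\Theta_i$. A symbol $<$ at $i-1$ is taken to $i+1$ by $Y=e_ie_{i-1}$, and Lemma~\ref{rel} gives
$$Y\Theta_i=(e_if_i)e_{i-1}e_i=c^2e_{i-1}e_i=e_{i-1}e_i(f_{i-1}e_{i-1})=\Theta_{i-1}Y.$$
For $>$ exchange $e$ and $f$.
\end{proof}

\section{Composition factors of $\Theta_iL(\lambda)$}\label{sec:mult}

\subsection{}\label{main}
\begin{stmt}{Proposition}
Let $\lambda$ read $\times\circ$ at the regular positions $i,i+1$, and let $\nu\neq\lambda$ have the same core. Then $L(\nu)$ occurs in $\Theta_iL(\lambda)$ if and only if $\lambda\sim\nu$ and $\nu$ does not read $\times\circ$ at $i,i+1$.
\end{stmt}

\smallskip
The proof takes up the rest of this section. We use descending induction on the number of core symbols at regular positions, which is bounded by the rank of $\fg$. By Lemma~\ref{theta} we may assume that these symbols lie far to the right, so that the diagrams of $\lambda,\nu$ agree with the reduced ones at all positions considered.

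The functors $X$ of~\ref{regular}, \ref{queer} and~\ref{osp}(ii) send the simple modules with a given core either to zero or to multiples of pairwise distinct simple modules. So, for $E$ with the core of $\nu$,
\begin{equation}\label{detect}
\text{if } XL(\nu)\approx L(\nu'),\text{ then }\ L(\nu)\text{ occurs in }E\iff L(\nu')\text{ occurs in }XE.
\end{equation}

\subsection{The case when $\nu$ has a short arch}\label{step1}
If $\nu$ has a short arch at $i$, then $L(\nu)$ does not occur, by~\eqref{detect} and the relation $e_i\Theta_iL(\lambda)=2c^2e_iL(\lambda)$. From now on $\nu$ has no short arch at $i$, and we must show that $L(\nu)$ occurs if and only if $\lambda\sim\nu$.

Suppose that $\nu$ has a short arch at $j\neq i$. We apply~\eqref{detect} with $X=e_j$.

If $|i-j|\geq2$, then $e_j\Theta_iL(\lambda)=\Theta_ie_jL(\lambda)$. If $\lambda$ has no short arch at $j$, this is zero, and $\lambda\not\sim\nu$ by Lemma~\ref{short}(ii). Otherwise, by induction, $L(\nu)$ occurs if and only if $\lambda/j\sim\nu/j$. By Lemma~\ref{short}(i) this means $\lambda\sim\nu$.

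If $|i-j|=1$, then $e_j\Theta_iL(\lambda)=f_ie_je_iL(\lambda)$. Here $e_i$ erases the short arch, after which $e_j$ and $f_i$ merely shift the two new core symbols. The result is a multiple of the simple module with reduced diagram $\lambda/i$. So $L(\nu)$ occurs if and only if $\lambda/i=\nu/j$. By Lemma~\ref{short}(ii) this means $\lambda\sim\nu$.

\smallskip
This completes the proof for $\fgl$ and for half-integral weights of $\fq_m$. In the remaining case $\nu$ has $k\geq1$ crosses, all at $0$. No move ends at such a diagram, so $\lambda\sim\nu$ means $\nu\to\lambda$.

\subsection{All crosses at zero; $t=1,2$}
Write $(z;p,q,\ldots)$ for the reduced diagram with $z$ crosses at $0$ and the other crosses at $p,q,\ldots$. The moves from $\nu$ lead to
$$(k-1;2k)\quad\text{and}\quad(k-2;2j-1,2j)\ \text{ for }1\leq j<k.$$
The moves from $s\nu=(k-1;1)$ lead to $(k-1;2)$ and, if $k\geq2$, to
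$$(k-2;1,2k)\quad\text{and}\quad(k-3;1,2j-1,2j)\ \text{ for }2\leq j<k.$$
No move ends at $s\nu$, since for $t=1,2$ every move puts a cross at a position greater than $1$. The involution $s$ exchanges the two lists. Hence $\lambda\sim\nu$ if and only if $s\lambda\sim s\nu$.

If $i\geq2$, then $s$ commutes with $\Theta_i$, so we may replace $\lambda,\nu$ by $s\lambda,s\nu$. Since $s\nu$ has a short arch at $1$, the claim follows from~\ref{step1}.

If $i=1$, then $\lambda\not\sim\nu$, because no diagram in the first list has a short arch at $1$. Also $L(\nu)$ does not occur, because $e_1sL(\nu)\neq0$, whereas $e_1s\Theta_1L(\lambda)=0$ by Lemma~\ref{zero}.

\subsection{All crosses at zero; $t=0$ or $\fg=\fq_m$}
By~\ref{queer} and~\ref{osp}(ii), the functor $e_0$ kills a simple module unless the position $1$ is joined to $0$. In that case it deletes this position from the reduced diagram and lowers $N$ by one. In particular $e_0L(\nu)\approx L(\nu')$, and we apply~\eqref{detect} with $X=e_0$.

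One move from $\nu$ takes a cross to the position $1$; its result has no short arch other than the one at $1$. Every other move from $\nu$ leaves the position $1$ joined to $0$. After this position is deleted, these other moves become exactly the moves from $\nu'$. Since $e_0\Theta_i=\Theta_ie_0$ for $i\geq2$, the claim for $i\geq2$ follows by induction.

Let $i=1$ and $e_1L(\lambda)\approx L(\mu)$. Then $\nu\to\lambda$ if and only if $\mu$ has no crosses at regular positions. On the other hand,
$$e_0\Theta_1L(\lambda)\approx f_1e_0L(\mu),$$
and here $f_1$ merely shifts $<$ from $2$ to $1$. So $L(\nu)$ occurs if and only if $L(\eta)$ occurs in $e_0L(\mu)$, where $\eta$ has the core of $e_0L(\mu)$ and no crosses at regular positions.

For $t=0$, Proposition~\ref{osp}(iii) shows that this happens exactly when $\mu$ has no crosses at regular positions. For $\fq_m$ the weight $\eta$ has $N-1\geq1$ zero coordinates, so $f_0L(\eta)\neq0$. Since $f_0e_0L(\mu)=4L(\mu)$ by Lemma~\ref{rel}, the same criterion follows from~\eqref{detect} with $X=f_0$. This proves Proposition~\ref{main}.\qed

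\section{The grading $\dex$ and the proof of Theorem A}\label{sec:proof}

\subsection{The grading}\label{dex}
In this subsection we exclude integral weights of $\fq_m$. Put $\ell:=1$ for $t=1,2$, and $\ell:=0$ otherwise. Let $\dex(\lambda)\in\mathbb Z_2$ be the sum of the numbers $p-\ell$ over the regular positions $p$ holding a cross in the reduced diagram of $\lambda$.

\smallskip
\begin{stmt}{Lemma}
If $\lambda\sim\nu$, then $\dex(\lambda)\neq\dex(\nu)$.
\end{stmt}
\begin{proof}
The positions under an arch with a regular left end are matched in pairs, so such an arch has odd length. For the same reason $u_j\equiv j \pmod 2$. Hence the legs of a three-legged arch have opposite parities, $u_1$ is odd, and $u_N-\ell$ is odd. This covers all moves (M1), (M2).
\end{proof}

\subsection{Reductions}
Both assertions of Theorem~A are proved by descending induction on the number of core symbols at regular positions. We may assume that $\lambda\neq\nu$ have the same core and, by~\ref{diagrams}, that they are atypical. Only one weight with this core can have all its crosses at $0$. By symmetry we may therefore assume that $\lambda$ has a short arch.

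A functor $X$ from~\ref{regular}(i) satisfies $X^*XL(\lambda)\approx L(\lambda)$. By Lemma~\ref{adj}(i), applied to $X$ and to $X^*$, shifting a core symbol does not affect the condition $\ext(\lambda;\nu)\neq0$. So we may assume that the core symbols at regular positions lie far to the right, and that $\lambda$ reads $\times\circ$ at $i,i+1$.

\subsection{Necessity}\label{nec}
Let $\ext(\lambda;\nu)\neq0$. If $L(\nu)$ occurs in $\Theta_iL(\lambda)$, then $\lambda\sim\nu$ by Proposition~\ref{main}. Otherwise Lemma~\ref{adj}(i) gives $\Ext^1(e_iL(\lambda),e_iL(\nu))\neq0$. By Lemma~\ref{regular}(ii), $\nu$ then has a short arch at $i$, and $\ext(\lambda';\nu')\neq0$ for the distinct weights $\lambda',\nu'$ with reduced diagrams $\lambda/i,\nu/i$. By induction $\lambda/i\sim\nu/i$, so $\lambda\sim\nu$ by Lemma~\ref{short}(i).

\subsection{Sufficiency}
Exclude integral weights of $\fq_m$. Let $\lambda\sim\nu$, and suppose that $\ext(\lambda;\nu)=0$. If $L(\mu)$ occurs in $\Theta_iL(\lambda)$ and $\mu\neq\lambda$, then $\mu\sim\lambda$ by Proposition~\ref{main}. Hence $\dex(\mu)=\dex(\nu)$, and $\ext(\mu;\nu)=0$ by~\ref{nec} and Lemma~\ref{self}. Thus Lemma~\ref{adj}(ii) applies to $X=e_i$, $L=L(\lambda)$, $L'=L(\nu)$.

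If $\nu$ has no short arch at $i$, then $L(\nu)$ occurs in $\Theta_iL(\lambda)$ by Proposition~\ref{main}, while $e_iL(\nu)=0$. This contradicts Lemma~\ref{adj}(ii).

If $\nu$ has a short arch at $i$, then $\lambda/i\sim\nu/i$, and $\ext(\lambda';\nu')\neq0$ by induction. By Lemma~\ref{self}, the modules $e_iL(\lambda)$ and $e_iL(\nu)$ are direct sums of copies of $L(\lambda')$ and $L(\nu')$, up to $\Pi$. So $\Ext^1(e_iL(\lambda),e_iL(\nu))\neq0$, which again contradicts Lemma~\ref{adj}(ii). Theorem~A is proved.\qed

\subsection{Remark}
Proposition~\ref{main} holds for integral weights of $\fq_m$ too, but the relation $\sim$ need not be bipartite there. For $\fq_3$ and $\theta=\veps_1-\veps_3$ the weights $0,\theta,2\theta$ form a triangle, and indeed $\ext(2\theta;\theta)=0$ by~\cite{GrS}.

\begin{thebibliography}{GS2}

\bibitem[Br1]{Br1} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fgl(m|n)$}, J. Amer. Math. Soc. 16 (2003).

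\bibitem[Br2]{Br2} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$}, Adv. Math. 182 (2004); arXiv:math/0207024.

\bibitem[BD]{BD} J.~Brundan, N.~Davidson, \emph{Type C blocks of super category $\mathcal O$}, Math. Z. 293 (2019); arXiv:1702.05055.

\bibitem[BS]{BS} J.~Brundan, C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. 14 (2012).

\bibitem[CD]{CD} A.~Cox, M.~De Visscher, \emph{Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra}, J. Algebra 340 (2011); arXiv:1009.4064.

\bibitem[ES]{ES} M.~Ehrig, C.~Stroppel, \emph{On the category of finite-dimensional representations of $\mathrm{OSp}(r|2n)$: Part I}, in: Representation theory---current trends and perspectives, EMS, 2017; arXiv:1607.04034.

\bibitem[F]{F} A.~Frisk, \emph{Typical blocks of the category $\mathcal O$ for the queer Lie superalgebra}, J. Algebra Appl. 6 (2007).

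\bibitem[G]{G} M.~Gorelik, \emph{On modified extension graphs of a fixed atypicality}, J. Algebra; arXiv:2204.02759.

\bibitem[G2]{G2} M.~Gorelik, \emph{Shapovalov determinants of $Q$-type Lie superalgebras}, Int. Math. Res. Pap. (2006).

\bibitem[GH]{GH} M.~Gorelik, T.~Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, Adv. Math. 394 (2022); arXiv:2010.14975.

\bibitem[GrS]{GrS} N.~Grantcharov, V.~Serganova, \emph{Extension quiver for Lie superalgebra $\fq(3)$}, SIGMA 16 (2020); arXiv:2008.10649.

\bibitem[GS1]{GS1} C.~Gruson, V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. London Math. Soc. 101 (2010); arXiv:0906.0918.

\bibitem[GS2]{GS2} C.~Gruson, V.~Serganova, \emph{Bernstein--Gel'fand--Gel'fand reciprocity and indecomposable projective modules for classical algebraic supergroups}, Mosc. Math. J. 13 (2013); arXiv:1111.6959.

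\bibitem[HW]{HW} T.~Heidersdorf, R.~Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. 270 (2021).

\bibitem[K]{Kac} V.~Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978.

\bibitem[Mu]{Mu} I.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, AMS, 2012.

\bibitem[MS]{MS} I.~Musson, V.~Serganova, \emph{Combinatorics of character formulas for the Lie superalgebra $\fgl(m,n)$}, Transform. Groups 16 (2011).

\bibitem[PS]{PS} I.~Penkov, V.~Serganova, \emph{Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$}, J. Math. Sci. 84 (1997).

\bibitem[S]{S} A.~Sergeev, \emph{The centre of enveloping algebra for Lie superalgebra $Q(n,\mathbb C)$}, Lett. Math. Phys. 7 (1983).

\bibitem[V1]{V1} D.~Vogan, \emph{Irreducible characters of semisimple Lie groups II. The Kazhdan--Lusztig conjectures}, Duke Math. J. 46 (1979).

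\bibitem[V2]{V2} D.~Vogan, \emph{A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra}, Math. Ann. 242 (1979).

\end{thebibliography}

\end{document}
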